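\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts}
\begin{document}
\title{Formation of $\pi\mu$ atoms in $K_{\mu4}$ decay\\ beyond the leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the rate of the decay $K^+\to\pi^+A_{\pi\mu}\nu$ through relative order $\alpha^2$.
For every atomic level it is expressed through the $\pi^-\mu^+$ mass spectrum of $K_{\mu4}$
decay at threshold. Hadronic form factors, hard radiative corrections and the Coulomb field of
the second pion drop out of this relation. We also correct the known leading order formula
and, with the measured form factors, obtain
$Br(K^+\to\pi^+A_{\pi\mu}\nu)=(4.6\pm0.2)\times10^{-11}$. Only $2\%$ of these decays fall in
the missing mass range used by NA62 for $K^+\to\pi^+\nu\bar\nu$.
\end{abstract}

\section{Introduction}

Coulomb bound states of unstable particles are a clean tool of low energy physics, because
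their formation is governed by distances much larger than the size of hadrons. Pionium and
$\pi K$ atoms have been used to measure meson scattering lengths~\cite{dirac}. The $\pi\mu$
atom, predicted by Nemenov~\cite{nemenov73}, was found in $K_L$ decays~\cite{coombes}, and its
yield was compared with a theory that includes the corrections of order $\alpha$
(see~\cite{aronson} and references therein). The formation of $K\mu$ atoms in $D$ decays has
been discussed recently~\cite{wang}.

Gevorkyan, Tarasov and Voskresenskaya~\cite{gtv} noticed that the $K_{\mu4}$ decay
\begin{equation}\label{km4}
K^+\to\pi^++\pi^-+\mu^++\nu
\end{equation}
is another source of $\pi\mu$ atoms:
\begin{equation}\label{atom}
K^+\to\pi^++A_{\pi\mu}+\nu .
\end{equation}
They calculated the rate at leading order in $\alpha$ and estimated
$Br\approx0.5\times10^{-10}$, without an uncertainty. This is close to the branching ratio of
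$K^+\to\pi^+\nu\bar\nu$, and the size of the resulting background was left open. We know of no
later calculation for the decay~(\ref{atom}).

Here we go two orders further in $\alpha$. The corrections at short distances depend on the
structure of the mesons, so we eliminate them in favour of an observable, the spectrum of free
$\pi^-\mu^+$ pairs in the decay~(\ref{km4}). At leading order the relation between atoms and free
pairs is due to Nemenov~\cite{nemenov85}. Its corrections from strong interaction and source
size were studied for hadronic atoms in~\cite{av,lednicky}. We obtain the electromagnetic
corrections of order $\alpha$ and $\alpha^2$, in the presence of a charged kaon and a charged
spectator pion. Our tools are nonrelativistic QED with its usual power counting~\cite{nrqed}
and the treatment of relativistic terms developed for the $t\bar t$ threshold~\cite{top}.
Afterwards we calculate the absolute rate with an accuracy of $4\%$, and the part of it that
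matters for NA62.

\section{The rate of atom formation at leading order}

Let $k,p_1,p_2,k_1,k_2$ be the momenta of $K^+,\pi^+,\pi^-,\mu^+,\nu$, and let $P=p_1+p_2$,
$Q=p_1-p_2$, $L=k_1+k_2$. In the convention of~\cite{pais,bcg}, with $\epsilon_{0123}=1$, the
amplitude of the decay~(\ref{km4}) is
\begin{align}
M&=\frac{iG_FV_{us}^*}{\sqrt2\,m_K}\,\bar u(k_2)\gamma_\lambda(1-\gamma_5)v(k_1)\,J^\lambda,
\nonumber\\
J^\lambda&=P^\lambda F+Q^\lambda G+L^\lambda R
+\frac{iH}{m_K^2}\epsilon^{\lambda\nu\rho\sigma}L_\nu P_\rho Q_\sigma .
\end{align}
Put $m_a=m_\pi+m_\mu$ and $\mu=m_\pi m_\mu/m_a$. The amplitude for an atom with momentum $p_a$
in the state $nS$ is $M\psi_n(0)/\sqrt{2\mu}$, where $p_2=m_\pi p_a/m_a$, $k_1=m_\mu p_a/m_a$ and
$|\psi_n(0)|^2=(\mu\alpha)^3/\pi n^3$.

Go to the rest frame of the atom. Direct the neutrino, of energy $\omega$, along the third
axis, and write $p_1=(E_1,p_\perp,0,p_\parallel)$. If $\xi$ is the two-component spinor of the
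muon, then
\[
\bar u\gamma_\lambda(1-\gamma_5)v\,J^\lambda
=2\sqrt{2\omega m_\mu}\;(0,1)\,(J^0+\boldsymbol\sigma\cdot\mathbf J)\,\xi
=2\sqrt{2\omega m_\mu}\;(a_1,a_0)\,\xi .
\]
Thus the decay has only two amplitudes, $a_0=J^0-J^3$ and $a_1=J^1+iJ^2$. Since
$k_1\parallel p_2$, the $\epsilon$ term contributes only $J^2=-2im_\pi\omega p_\perp H/m_K^2$.
With the invariants $q_1=2p_1k_2$, $q_2=2p_1p_a$, $q_3=2p_ak_2$ of~\cite{gtv} we have
$\omega=q_3/2m_a$ and $E_1-p_\parallel=m_aq_1/q_3$, so that
\begin{align}
a_0&=\frac{m_aq_1}{q_3}(F+G)+m_\pi(F-G)+m_\mu R,\nonumber\\
a_1&=p_\perp\Bigl(F+G+\frac{m_\pi q_3}{m_am_K^2}H\Bigr),\qquad
q_3^2p_\perp^2=q_1q_2q_3-m_a^2q_1^2-m_\pi^2q_3^2 .\label{a01}
\end{align}
The three-body phase space in the kaon rest frame then gives
\begin{equation}\label{lo}
d\Gamma_n=\frac{G_F^2|V_{us}|^2|\psi_n(0)|^2}{m_\pi(4\pi m_K)^3}\,
q_3\bigl(|a_0|^2+|a_1|^2\bigr)\,dE_\pi dE_\nu .
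\end{equation}
When the squares are expanded, the terms with $F,G,R$ agree with Eq.~(13) of~\cite{gtv}, if
$m_\nu^2$ is read there as $m_\mu^2$. The terms with $H$ do not agree. Our $|H|^2$ term is smaller
by the factor $m_\pi^2/m_K^2$, and the interference has the opposite sign.\footnote{The sign
refers to the convention of~\cite{pais,bcg}, in which the measured $H$ is negative. We compare
with the arXiv version of~\cite{gtv}.}

For the integration we use the squared missing mass $t=(k-p_1)^2=m_a^2+q_3$ and the cosine $z$
of the angle between $\pi^+$ and $\nu$ in the rest frame of the atom and the neutrino. With
$B=m_K^2-m_\pi^2-t$ and $\Lambda=\sqrt{B^2-4m_\pi^2t}$ one has $q_1=q_3(B-\Lambda z)/2t$ and
$q_2=B-q_1$. The sum over all levels is
\begin{equation}\label{total}
\Gamma_A=\frac{G_F^2|V_{us}|^2\zeta(3)(\mu\alpha)^3}{256\pi^4m_K^5m_\pi}\,I,\qquad
I=\int_{m_a^2}^{(m_K-m_\pi)^2}\!\!dt\,\frac{q_3^2\Lambda}{t}\,
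\bigl\langle|a_0|^2+|a_1|^2\bigr\rangle ,
\end{equation}
where the brackets denote the average over $-1\le z\le1$.

\section{The rate of atom formation through order $\alpha^2$}

Write the invariant mass of the $\pi^-\mu^+$ pair as $m_a+E$. Let $\rho(E)=d\Gamma/dE$, for $E>0$,
be the spectrum of the decay~(\ref{km4}), and let $\Gamma_n$ be the rate of formation of all atoms
with principal quantum number $n$. Both are summed over spins and emitted photons.\footnote{Muons
from pion decays in flight are created far from the vertex and do not belong to $\rho$.} We count
the relative velocity of the pair as $v\sim\alpha$, and $m_e\sim\mu\alpha$. Logarithms are ignored
in estimates of neglected terms.

Strong interactions and hard photons act at distances much smaller than the Bohr radius. In
nonrelativistic QED they are therefore replaced by local sources. For given momenta of the other
particles, the amplitude to produce the pair in a state $\psi$ is
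\begin{equation}\label{source}
c_0\psi^*(0)+c_1^i\,\partial_i\psi^*(0)+c_2^{ij}\,\partial_i\partial_j\psi^*(0)+\dots
\end{equation}
The spinor coefficients are series in $\alpha$ and are smooth in $E$. Each derivative costs one
power of $v$.

We must check that photons of long wavelength do not spoil this expression. The pair is neutral,
so its leading coupling to them is the electric dipole one, of relative size $ev$. Real emission,
and emission followed by reabsorption, change the rate by $\alpha v^2\sim\alpha^3$.

An exchange between the pair and $K^+$ or $\pi^+$ is larger. The atom forms during a time
$\tau\sim1/\mu\alpha^2$, when a charge with relative velocity $u$ is at the distance $u\tau$. The
dipole energy $\alpha r/(u\tau)^2$, with $r\sim1/\mu\alpha$, then changes the amplitude by
$\alpha^2/u^2$. However, the dipole operator is odd and turns an S-wave pair into a P-wave pair.
After the sum over the orientations of the pair, this amplitude interferes only with the $c_1$
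term, which is itself of order $\alpha$. Quadrupole and magnetic exchanges are of order $\alpha^3$
already in the amplitude. For a spectator with $u\lesssim\alpha$ one meets a three-body Coulomb
problem, but this region is a fraction of order $\alpha^3$ of the phase space.

The remaining soft photons are attached only to $K^+$ and $\pi^+$. They leave the pair unchanged,
and their infrared divergences cancel in the sum over real photons. Hence through order
$\alpha^2$ the pair evolves as an isolated two-body system.

Now square~(\ref{source}) and sum over everything except $E$. Different orbital waves do not
interfere, and the Schr\"odinger equation reduces the trace of the $c_2$ term to a multiple of
$\psi^*(0)$ that is linear in $E$. The result is
\begin{equation}\label{fact}
\frac{d\Gamma}{dE}=\frac1\pi\,{\rm Im}\Bigl[(C_0+C_1E)\,{\cal G}
+C_2\,\nabla\cdot\nabla'{\cal G}\Bigr]_{\mathbf r=\mathbf r'=0},\qquad
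{\cal G}=\langle\mathbf r|\frac1{{\cal H}-E-i0}|\mathbf r'\rangle .
\end{equation}
Here ${\cal H}$ is the Hamiltonian of the pair, and the real constants $C_i$ contain all the form
factors and hard corrections. The cut of~(\ref{fact}) gives $\rho(E)$ and its poles give $\Gamma_n$.

The $C_2$ term is of order $\alpha^2$, so Coulomb wave functions suffice for it. They satisfy
\[
|\nabla\psi(0)|^2=(2\mu E+\mu^2\alpha^2)\,|\psi(0)|^2
\]
in the continuum. The same identity relates the sum over the three $nP$ states to the $nS$ state.
The P waves therefore only shift $C_0$ and $C_1$, and it remains to find ${\cal G}(0,0)$.

The Hamiltonian is ${\cal H}={\cal H}_0+V_{vp}+{\cal H}_B$, where ${\cal H}_0=p^2/2\mu-\alpha/r$ and
$V_{vp}$ is the electron vacuum polarization potential. In the S wave the Breit Hamiltonian for
spins $0$ and $1/2$ is~\cite{pk}
\[
{\cal H}_B=-\frac{p^4}{8}\Bigl(\frac1{m_\pi^3}+\frac1{m_\mu^3}\Bigr)
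-\frac{\alpha}{m_\pi m_\mu}\,p^i\frac1rp^i+\frac{\pi\alpha d}{\mu^2}\,\delta(\mathbf r),\qquad
d=\frac{\mu^2}{2m_\mu^2}+\frac23\mu^2r_\pi^2 ,
\]
where $r_\pi$ is the pion charge radius. Products of $V_{vp}$ and ${\cal H}_B$ are of order
$\alpha^3$, so the two can be treated separately. We begin with ${\cal H}_B$.

Put $x=\mu/m_a$, so that $m_\pi^{-3}+m_\mu^{-3}=(1-3x)/\mu^3$. We use the identities
\[
p^i\frac1rp^i=\frac12\Bigl\{p^2,\frac1r\Bigr\}-2\pi\delta(\mathbf r),\qquad
p^2=2\mu\Bigl[({\cal H}_0-E)+E+\frac\alpha r\Bigr].
\]
In first order perturbation theory each factor ${\cal H}_0-E$ cancels an adjacent Green function.
Such terms only renormalize $C_0$ and $C_1$ or add a real polynomial. What is left of
${\cal H}_B$ is
\begin{equation}\label{W}
-\frac{1-3x}{2\mu}E^2-\frac{(1-x)E}{\mu}\,\frac\alpha r-\frac{(1+x)\alpha^2}{2\mu r^2}
+\frac{\pi\alpha(2x+d)}{\mu^2}\,\delta(\mathbf r).
\end{equation}
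With the first three terms the radial equation keeps the Coulomb form,
\[
(r\psi)''+\Bigl[-\gamma^2+\frac{2b}{r}-\frac{\ell(\ell+1)}{r^2}\Bigr]r\psi=0,
\]
where
\[
\gamma^2=-2\mu E-(1-3x)E^2,\qquad b=\alpha[\mu+(1-x)E],\qquad \ell=-(1+x)\alpha^2 .
\]
Let $\nu=b/\gamma$. The expansion of the Whittaker functions at the origin shows that the part of
${\cal G}$ that is nonanalytic in $E$ is proportional to
\[
\Gamma(-2\ell-1)\,(2\gamma)^{2\ell+1}\frac{\Gamma(1+\ell-\nu)}{\Gamma(-\ell-\nu)}
=-\Gamma(-2\ell-1)\,(2b)^{2\ell+1}
\exp\Bigl[2\ell g-\frac{\ell^2}{2\nu^2}+O(\ell^3)\Bigr].
\]
Here, with $\Psi$ the digamma function,
\[
g=\Psi(1-\nu)+\frac1{2\nu}-\ln\nu=\pi\cot\pi\nu+h_\nu,\qquad
h_\nu=\Psi(\nu)+\frac1{2\nu}-\ln\nu .
\]
Since $\Gamma(-2\ell-1)\approx1/2\ell$, the Coulomb result ${\cal G}=-\mu^2\alpha g/\pi$ turns into
$-\mu b\,(g+\ell g^2)/\pi$, up to a constant factor and real analytic terms. The last term
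of~(\ref{W}) adds $-\pi\alpha(2x+d)\,{\cal G}^2/\mu^2$ to ${\cal G}$, which is again proportional to
$g^2$. Altogether
\begin{equation}\label{G}
{\cal G}(0,0)\propto-b\,(g+\sigma\alpha^2g^2),\qquad \sigma=x+d-1 .
\end{equation}

Above threshold $\nu=i\eta$. To our accuracy $\eta=\alpha/v$, where $v$ is the relativistic
velocity of one particle in the rest frame of the other. There
\[
g=h(\eta)-\frac{i\pi}{1-e^{-2\pi\eta}},\qquad h(\eta)={\rm Re}\,\Psi(1+i\eta)-\ln\eta ,
\]
so the $g^2$ term multiplies the spectrum by $1+2\sigma\alpha^2h(\eta)$. This factor equals one at
threshold.

Below threshold, near $\nu=n$, the bracket in~(\ref{G}) is the expansion of
$(1+2\sigma\alpha^2h_n)/(\nu-n-\sigma\alpha^2)$ plus a regular part. The levels are thus fixed by
$\nu(E_n)=n+\sigma\alpha^2$, which gives
\begin{equation}\label{levels}
E_n=-\frac{\mu\alpha^2}{2n^2}+\mu\alpha^4\Bigl(\frac{3-x}{8n^4}+\frac\sigma{n^3}\Bigr).
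\end{equation}
The residue in the variable $E$ contains the additional factor $1/\nu'(E_n)=dE_n/dn$. The prefactor
$(C_0+C_1E)\,b$ is common to the cut and the poles. We write it as a constant times $1+\lambda E$.

Finally we include vacuum polarization. Let $\varrho(E)$ be the spectral density at the origin, and
$\phi_n$ the S-wave eigenfunctions, of the Schr\"odinger operator ${\cal H}_0+V_{vp}$, with $V_{vp}$
taken through two loops. Define the pure QED quantities $U(E)$ and $U_n$ by
\begin{equation}\label{U}
\varrho(E)=\varrho(0)\,\frac{1+U(E)}{1-e^{-2\pi\alpha\sqrt{\mu/2E}}},\qquad
|\phi_n(0)|^2=\varrho(0)\,\frac{\mu\alpha^2}{n^3}\,(1+U_n).
\end{equation}
Both are of order $\alpha$. Collecting all factors, we obtain our principal result:
\begin{align}
\rho(E)&=\frac{\rho(0)}{1-e^{-2\pi\eta}}
\Bigl[1+U(E)+\lambda E+2\sigma\alpha^2h(\eta)+O(\alpha^3)\Bigr],\label{cont}\\
\Gamma_n&=\rho(0)\,\frac{\mu\alpha^2}{n^3}\Bigl[1+U_n+\lambda E_n
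+\alpha^2\Bigl(2\sigma h_n-\frac{3\sigma}{n}-\frac{3-x}{2n^2}\Bigr)+O(\alpha^3)\Bigr].
\label{main}
\end{align}
The two constants $\rho(0)$ and $\lambda$ are determined by the spectrum of free pairs~(\ref{cont}).
Eq.~(\ref{main}) then gives the yield of every level with no further information on the weak decay.
The derivation is unchanged if both rates carry the same smooth weight in the momenta of the
other particles.

Two limits provide checks. For $d=0$, Eq.~(\ref{levels}) is the known electromagnetic spectrum of
two point scalars~\cite{js}. For an infinitely heavy point pion, $x=0$ and $\sigma=-1/2$. If the
source couples to the upper Dirac component, the exact Coulomb solutions give $\lambda=3/2\mu$ and
\[
\frac{\Gamma_1}{\mu\alpha^2\rho(0)}=\frac{\Gamma(1+2\sqrt{1-\alpha^2})}{1+\sqrt{1-\alpha^2}}
=1+\alpha^2\Bigl(\gamma_E-\frac54\Bigr)+\dots
\]
This agrees with~(\ref{main}), since $h_1=1/2-\gamma_E$.

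\section{Numerical analysis}

We first evaluate~(\ref{main}). The one-loop potential is a sum of Yukawa terms,
\[
V_{vp}=-\frac\alpha r\int_1^\infty dw(\xi)\,e^{-2m_e\xi r},\qquad
dw=\frac{2\alpha}{3\pi}\Bigl(1+\frac1{2\xi^2}\Bigr)\frac{\sqrt{\xi^2-1}}{\xi^2}\,d\xi .
\]
Each term changes $|\psi(0)|^2$ by the fraction $f\,dw$, where
\[
f=2\alpha\int\frac{d^3r}{r}\,e^{-2m_e\xi r}\,{\cal G}'(0,r)\,\frac{\psi(r)}{\psi(0)} .
\]
For a bound state ${\cal G}'$ is the reduced Coulomb Green function, as in the calculations for
muonic atoms and dimuonium~\cite{pachucki,jsik}. At threshold it is the real part of the Green
function, and ${\cal G}'\psi/\psi(0)=-(\mu/2r)J_1Y_1$ with the argument $\sqrt{8\mu\alpha r}$. In
terms of $y=2\mu\alpha/m_e\xi=1.718/\xi$, $y_1=y/(y+2)$ and $y_2=y/(y+4)$ the integrals are
\begin{align*}
f_1&=2y_1+3y_1^2-2y_1^3-2y_1^2\ln y_1,\\
f_2&=4y_2-4y_2^2-8y_2^3+23y_2^4-12y_2^5-4y_2^2(2-4y_2+3y_2^2)\ln y_2,\\
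f_{thr}&=1-ye^{-y}K_1(y).
\end{align*}
At this order $U_n=\int(f_n-f_{thr})\,dw$, which gives\footnote{It is enough to interpolate
$(f_n-f_{thr})/y^2$ between $y=0$, $0.4$, $0.8$, $1.2$, $1.6$. The values are $0.789$, $0.579$,
$0.444$, $0.347$, $0.275$ for $n=1$, and $0.385$, $0.272$, $0.198$, $0.148$, $0.113$ for $n=2$.}
$U_1=0.310\,\alpha/\pi$ and $U_2=0.136\,\alpha/\pi$. For large $n$, $nU_n$ tends to three times the
threshold quantum defect, that is to $\frac32\int ye^{-y}I_1(y)\,dw=0.251\,\alpha/\pi$. For the
levels $n\ge3$, which supply less than $2\%$ of the correction, we interpolate
$nU_n\approx0.26\,\alpha/\pi$.

With $r_\pi=0.659$~fm one has $x=0.2452$ and $\sigma=-0.566$. Using $\sum h_n/n^3=-0.0802$, we sum
(\ref{main}) over $n$:
\begin{equation}\label{sum}
\Gamma_A=\zeta(3)\,\mu\alpha^2\rho(0)
\Bigl[1+0.276\,\frac\alpha\pi+0.416\,\alpha^2-0.431\,\lambda\mu\alpha^2\Bigr].
\end{equation}
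The first two corrections are $6.4\times10^{-4}$ and $2.2\times10^{-5}$. The last is expected to be
a few times $10^{-5}$, because the scale of $1/\lambda$ is set by the energy release. The
$(\alpha/\pi)^2$ part of $U_n$ is defined by~(\ref{U}), but we have not evaluated it. It limits the
numerical form~(\ref{sum}) to an accuracy of about $10^{-5}$.

The spectrum $\rho(E)$ has not been measured, so for the absolute rate we return to~(\ref{total}).
Let $s_\pi=P^2$, $s_l=L^2$, $q^2=s_\pi/4m_\pi^2-1$ and $\beta=\sqrt{1-4m_\pi^2/s_\pi}$. Omitting the
common P-wave phase, we take the $K_{e4}$ form factors of NA48/2~\cite{na48}, which correspond to
$|V_{us}|=0.2252$:
\begin{align}
F&=\Bigl(5.705+0.867q^2-0.416q^4+0.388\frac{s_l}{4m_\pi^2}\Bigr)e^{i\delta}-0.274\cos\theta_\pi,
\nonumber\\
G&=4.952+0.508q^2,\qquad H=-2.271 .\label{ff}
\end{align}
Here $\cos\theta_\pi=(LQ)/\beta\sqrt{(LP)^2-s_\pi s_l}$. The $\pi\pi$ phase difference affects the
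rate by less than $1\%$, and the threshold form $\delta=\beta(0.22+0.24q^2)$~\cite{cgl} is sufficient.

The form factor $R$ is not accessible in $K_{e4}$ decay. We separate the kaon pole and define a
remainder $\Delta$ by
\begin{equation}\label{R}
R=\frac{(LP)F+(LQ)G+\Delta}{m_K^2-s_l}.
\end{equation}
Conservation of the axial current makes $\Delta$ vanish in the chiral limit. It also vanishes for
the tree level form factors at physical masses. The advantage of~(\ref{R}) is that the large
corrections from $\pi\pi$ rescattering are taken from the measured $F$ and $G$. Indeed, insert the
one-loop form factors, Eqs.~(3.2)--(3.25) of Bijnens, Colangelo and Gasser~\cite{bcg}. The $\pi\pi$
and $K\bar K$ loops and all $u$-channel loops cancel, and we find
\begin{align}
\frac{\sqrt2F_\pi^3}{m_K}\Delta={}&8m_K^2(s_\pi-2m_\pi^2)(4L_1^r+L_3)
-16m_K^2(s_\pi-4m_\pi^2)L_4^r\nonumber\\
&+4m_K^2(Lp_1)(2L_5^r-L_9^r)+16m_K^2m_\pi^2(L_5^r-4L_6^r-2L_8^r)\nonumber\\
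&+\tfrac29m_K^2m_\pi^2J^r_{\eta\eta}(s_\pi)+W(t),\label{Delta}\\
W(t)={}&\tfrac1{16}\Sigma(2\Sigma-5t)J^r_{K\pi}+\tfrac1{48}\Sigma(2\Sigma-3t)J^r_{\eta K}
-\tfrac34\Sigma(L_{K\pi}+L_{\eta K})\nonumber\\
&-\tfrac18\bigl[5T^2+(5D-3\Sigma)T-6D\Sigma\bigr]K_{K\pi}\nonumber\\
&-\tfrac18\bigl[3T^2+(3D-\Sigma)T-2D\Sigma\bigr]K_{\eta K}\nonumber\\
&+\tfrac32m_K^2(t-D)(M^r_{K\pi}+M^r_{\eta K})+TC_F-\tfrac12C_Z .\nonumber
\end{align}
Here $\Sigma=m_K^2+m_\pi^2$, $D=m_K^2-m_\pi^2$ and $T=\Sigma-t$. The loop functions of $t$ and the
chiral logarithms $C_F,C_Z$ are those of~\cite{bcg}. The expression~(\ref{Delta}) is independent of
the renormalization scale. It vanishes for $m_\pi=0$, $p_1\to0$, as the soft pion theorem requires.

We use the inputs of~\cite{bcg}: $F_\pi=93.2$~MeV and, at the scale $m_\rho$,
\[
10^3(L_1,L_3,L_4,L_5,L_6,L_8,L_9)=(0.6,\,-3.3,\,-0.3,\,1.4,\,-0.2,\,0.9,\,6.9).
\]
The last line of~(\ref{Delta}) is then about $0.6\times10^{-4}$~GeV$^4$, and $\Delta$ stays between
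$-0.04$ and $-0.06$~GeV$^2$ at the points of Table~1. We take
$\Delta=(-0.05\pm0.08)\,e^{i\delta}$~GeV$^2$, supplying the S-wave phase. The error combines the
errors of $L_4,\dots,L_9$ with the shift caused by the unitarized fit of~\cite{bcg}. This gives
$R\approx1.6$. The choice $R=2F/3\approx3.9$ made in~\cite{gtv} would raise the rate by one sixth.
The observed decay $K^\pm\to\pi^0\pi^0\mu^\pm\nu$ is consistent with the one-loop $R$~\cite{km400}.

Let $q_m=(m_K-m_\pi)^2-m_a^2$. The integrand of~(\ref{total}) is $q_3^2\sqrt{q_m-q_3}$ times a slowly
varying function of $t$, and it is nearly quadratic in $z$. A Gauss rule with three points in $t$
and two in $z$ is therefore sufficient. From Table~1,
\[
I=\frac{16}{105}\,q_m^{7/2}\sum_iw_i\frac{\sqrt{(m_K+m_\pi)^2-t_i}}{t_i}
\bigl\langle|a_0|^2+|a_1|^2\bigr\rangle_i=3.54\times10^{-4}\ {\rm GeV}^8 .
\]

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
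\hline
$t_i$&$w_i$&$\sqrt3\,z$&$s_\pi$&$\cos\theta_\pi$&$|a_0|^2$&$|a_1|^2$\\
\hline
0.07764&0.1282&$+1$&0.1176&$0.94$&2.45&3.97\\
       &      &$-1$&0.1084&$0.96$&16.34&3.89\\
0.09971&0.5066&$+1$&0.1015&$0.53$&1.62&1.51\\
       &      &$-1$&0.0900&$0.78$&6.78&1.44\\
0.11822&0.3653&$+1$&0.0881&$-0.43$&1.51&0.33\\
       &      &$-1$&0.0808&$0.13$&3.17&0.32\\
\hline
\end{tabular}
\caption{Gauss nodes, weights and the amplitudes~(\ref{a01}). Dimensional entries are in GeV$^2$.}
\end{table}

With the kaon lifetime $1.238\times10^{-8}$~s this yields
\begin{equation}\label{br}
Br(K^+\to\pi^+A_{\pi\mu}\nu)=(4.6\pm0.2)\times10^{-11}.
\end{equation}
The error is the sum in quadrature of the following contributions. The uncertainty of $\Delta$
gives $2.5\%$. The $\cos\theta_\pi$ term of~(\ref{ff}) lowers the rate by $5\%$, and we count half of
this as an error, because its coefficient was measured as a constant over a different region of
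phase space. The normalization of the form factors gives $1.2\%$, and their other parameters give
$1\%$. We allow a further $1\%$ for the radiative correction to $\rho(0)$, which cancels in the
relation~(\ref{main}) but which we have not calculated for~(\ref{br}).

By~(\ref{sum}), the value~(\ref{br}) corresponds to $dBr/dE=1.2\times10^{-8}$~MeV$^{-1}$ for free pairs
at threshold. Dividing $\Gamma_A$ by the predicted $K_{\mu4}$ width, $333\pm15$~s$^{-1}$~\cite{bcg}, we
find about $1.1\times10^{-5}$ atoms per $K_{\mu4}$ decay. This is three times the figure of~\cite{gtv},
which was normalized to the poorly measured branching ratio $(1.4\pm0.9)\times10^{-5}$.

We turn last to the background for $K^+\to\pi^+\nu\bar\nu$. The NA62 signal regions are
$0<t<0.010$~GeV$^2$ and $0.026<t<0.068$~GeV$^2$~\cite{na62}. In the decay~(\ref{atom})
$t\ge m_a^2=0.0601$~GeV$^2$, and by~(\ref{total}) the spectrum starts as $(t-m_a^2)^2$. Only the strip
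$q_3<0.00786$~GeV$^2$ contributes. At its mean point $q_3=0.0059$~GeV$^2$ one has
$\Lambda\langle|a_0|^2+|a_1|^2\rangle/t=45.2$~GeV$^2$. The strip thus contributes
$7.3\times10^{-6}$~GeV$^8$ to $I$, or $2.1\%$ of the total:
\begin{equation}
Br(K^+\to\pi^+A_{\pi\mu}\nu;\ t<0.068\ {\rm GeV}^2)=(0.95\pm0.05)\times10^{-12}.
\end{equation}
This is about $1\%$ of the Standard Model value
$Br(K^+\to\pi^+\nu\bar\nu)=(8.4\pm1.0)\times10^{-11}$~\cite{buras}, even if no atom is ever detected
or broken up in the apparatus. Although the two total branching ratios are comparable, atom
formation is a negligible background at the present accuracy of the experiment.

\end{document}
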